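# Classifying Subset Feedback Vertex Set by Asteroidal Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph and a set $T$ of terminals, Subset Feedback Vertex Set asks for a smallest set of vertices whose removal leaves no cycle through a terminal. We determine its complexity for every bound on the asteroidal number. The weighted problem is polynomial-time solvable for asteroidal number at most 3, and a known hardness result shows that this is best possible. In particular, it is polynomial-time solvable on AT-free graphs, which answers a question of Papadopoulos and Tzimas. The unweighted problem is polynomial-time solvable for every fixed asteroidal number. We prove this for a more general parameter, the spider number, which also accounts for all tractable cases of the dichotomy for $H$-free graphs. Our decomposition method further shows that graphs of asteroidal number $k$ have sim-width at most $4k^2$.

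## 1 Introduction

A cycle transversal problem asks for a cheap set of vertices that destroys all cycles of a prescribed kind. In this paper the cycles are prescribed by a set $T$ of *terminals*. A *$T$-cycle* is a cycle that contains a terminal, and a *$T$-feedback vertex set* is a vertex set that meets all $T$-cycles.

> **Weighted Subset Feedback Vertex Set**
> *Instance:* a graph $G=(V,E)$, a set $T\subseteq V$ and weights $w:V\to\mathbb{Q}^+$.
> *Task:* find a $T$-feedback vertex set of minimum weight.

The case $w\equiv 1$ is **Subset Feedback Vertex Set**, and if in addition $T=V$ we obtain Feedback Vertex Set. Statements about NP-completeness refer to the decision versions.

On general graphs, the weighted problem has a constant-factor approximation [6], and the unweighted problem is fixed-parameter tractable in the solution size [5]. Exact polynomial-time algorithms need strong restrictions, as the unweighted problem is NP-complete already on split graphs [7].

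A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. We write $sP_1+P_4$ for the four-vertex path together with $s$ isolated vertices. Completing a line of work that includes [2], Paesani, Paulusma and Rzążewski proved the following dichotomies.

**Theorem 1 ([12]).** *On $H$-free graphs, Subset Feedback Vertex Set is polynomial-time solvable if $H$ is an induced subgraph of some $sP_1+P_4$, and Weighted Subset Feedback Vertex Set is polynomial-time solvable if $H$ is an induced subgraph of $2P_1+P_4$. All other cases are NP-complete.*

The gap between the two problems was first found by Papadopoulos and Tzimas.

**Theorem 2 ([14]).** *On graphs of independence number at most $k$, Subset Feedback Vertex Set is polynomial-time solvable for every fixed $k$. Weighted Subset Feedback Vertex Set is polynomial-time solvable if $k\le 3$ and NP-complete if $k\ge 4$.*

The tractable classes in these theorems contain no long induced paths. A second group of results concerns classes with a linear structure: the weighted problem is polynomial-time solvable on interval graphs and on permutation graphs [13]. Bergougnoux, Papadopoulos and Telle [1] extended this to graphs given with a decomposition of bounded mim-width.

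There is a classical parameter that is small both for interval and permutation graphs and for graphs of small independence number. An independent set $U$ is *asteroidal* if, for each $u\in U$, the set $U\setminus\{u\}$ lies in one component of $G-N[u]$. The *asteroidal number* $\mathrm{an}(G)$ is the largest size of an asteroidal set [10]. Graphs with $\mathrm{an}(G)\le 2$ are called *AT-free*. They include all cocomparability graphs, which have unbounded mim-width [9], so the result of [1] does not apply to them. Feedback Vertex Set is polynomial-time solvable on AT-free graphs [11], and the following question was raised in [13].

**Open Problem 1.** *Is Subset Feedback Vertex Set polynomial-time solvable on AT-free graphs?*

To our knowledge, this has remained open even for cocomparability graphs.

### 1.1 Our Results

We answer Open Problem 1 positively, even with weights. In Section 3 we prove the following dichotomy.

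**Theorem 3.** *On graphs of asteroidal number at most $k$, Weighted Subset Feedback Vertex Set is polynomial-time solvable if $k\le 3$ and NP-complete if $k\ge 4$.*

For the unweighted problem we can go much further. Vertex-disjoint edges $a_1b_1,\dots,a_rb_r$ form a *semi-induced matching* if $a_i$ is non-adjacent to $b_j$ whenever $i\ne j$. A *spider* with $r$ *legs* consists of a connected vertex set $Y$, its *body*, and a semi-induced matching $a_1b_1,\dots,a_rb_r$ such that every $a_i$ is in $N(Y)$ and $\{b_1,\dots,b_r\}$ is an independent set disjoint from $N[Y]$. The edges between the vertices $a_i$ are arbitrary. The *spider number* $\mathrm{sp}(G)$ is the largest number of legs of a spider in $G$. In Section 4 we prove the following.

**Theorem 4.** *For every $k\ge1$, Subset Feedback Vertex Set can be solved in time $n^{O(k^8)}$ on $n$-vertex graphs of spider number at most $k$.*

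We always have $\mathrm{sp}(G)\le \mathrm{an}(G)$, so Theorem 4 covers every class of bounded asteroidal number. Moreover, the $H$-free graphs have bounded spider number exactly when $H$ is an induced subgraph of some $sP_1+P_4$ (Lemma 1). Hence Theorems 3 and 4 contain all polynomial cases of Theorem 2 and all unweighted polynomial cases of Theorem 1. They do not contain the weighted algorithm of Theorem 1.

In Section 5 we use the decomposition behind our algorithm to answer a question of Kang, Kwon, Strømme and Telle [9] on the sim-width of AT-free graphs.

**Theorem 5.** *Every graph of asteroidal number at most $k$ has sim-width at most $4k^2$. A branch decomposition achieving this bound can be found in polynomial time.*

The main obstacle for Theorems 3 and 4 is that the graph left after the deletion may be dense, as cycles without terminals are allowed. We show that for an optimal solution this graph splits into connected parts with two properties. The parts are adjacent to each other in a sparse pattern, and they all belong to a polynomial-size list that can be computed in advance. Only the construction of this list depends on the weights. For asteroidal number at most 3, the parts are determined by minimum cuts with two sides. For unit weights, they are determined by cuts of bounded size.

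We assemble the parts by dynamic programming, and here we build on earlier ideas. Recursing on the components left by deleting closed neighbourhoods is due to Broersma, Kloks, Kratsch and Müller [3]. Representing a neighbourhood across a cut by a few vertices, and covering the crossing edges of a solution by a few objects, are techniques from algorithms for bounded mim-width [1, 4, 8].

## 2 Preliminaries

Let $G=(V,E)$ be a graph with $n$ vertices. For $X\subseteq V$, the set $N[X]$ consists of $X$ and all neighbours of its vertices, and $N(X)=N[X]\setminus X$. We call $X$ *connected* if it is non-empty and $G[X]$ is connected, and we write $c(X)$ for the number of components of $G[X]$. We will use that a graph with an orientation of maximum out-degree $d$ is $(2d+1)$-colourable. This holds because all its subgraphs have average degree at most $2d$.

A set $U\subseteq V$ is a *$T$-forest* if $G[U]$ has no $T$-cycle. As in [12], we solve the complementary problem of finding a heaviest $T$-forest. Borrowing a term from [5], we call the components of $G[U\setminus T]$ the *bubbles* of $U$.

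Let $U^*$ be the multigraph obtained from $G[U]$ by contracting each bubble to one node, keeping every edge that is incident with a terminal. Such an edge is a bridge of $G[U]$ if and only if it is a bridge of $U^*$. So $U$ is a $T$-forest if and only if $U^*$ is a forest. Equivalently, the cyclomatic number of $U^*$,

$$\nu(U)=e_T(U)-|U\cap T|-c(U\setminus T)+c(U), \tag{1}$$

is zero. Here $e_T(U)$ is the number of edges of $G[U]$ incident with a terminal. In a $T$-forest, the neighbours of a terminal form an independent set with at most one vertex in each bubble.

**Breaking ties.** We scale the weights to integers and then add $2^{-i}$ to the weight of the $i$-th vertex, for $i=1,\dots,n$. Distinct sets now have distinct weights. The heaviest $T$-forest is therefore unique, and it is optimal for the original weights. We call it *the optimum* and denote it by $F$ throughout.

**Lemma 1.** *Every graph $G$ satisfies $\mathrm{sp}(G)\le \mathrm{an}(G)$. The $H$-free graphs have bounded spider number if and only if $H$ is an induced subgraph of some $sP_1+P_4$.*

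*Proof.* Consider a spider with body $Y$ and legs $a_1b_1,\dots,a_rb_r$. The body together with all legs other than the $i$-th is connected and avoids $N[b_i]$. So $\{b_1,\dots,b_r\}$ is asteroidal.

If $r\geq 2$, a shortest path from $b_1$ to $b_2$ in $G[Y\cup\{a_1,a_2,b_1,b_2\}]$ has at least four vertices and contains no neighbour of $b_3,\dots,b_r$. Hence $(sP_1+P_4)$-free graphs have spider number at most $s+1$.

Conversely, the spider number is unbounded on stars with each edge subdivided once. It is also unbounded on complete graphs with a pendant vertex attached to each vertex. The former are forests, and the latter have no induced claw and no induced matching of size 2. If the $H$-free graphs have bounded spider number, then $H$ is an induced subgraph of a graph of each kind. So $H$ consists of isolated vertices and at most one further component, which is a path on at most four vertices. ∎

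**Lemma 2.** *Let $\mathrm{sp}(G)\le k$.*

*(a) If $Y$ is connected and $I$ is an independent set disjoint from $N[Y]$, then there is a set $I'\subseteq I$ with $|I'|\le k$ and $N(I')\cap N(Y)=N(I)\cap N(Y)$.*

*(b) Let $z\in V$, and let $a_1b_1,\dots,a_rb_r$ be a semi-induced matching with all $a_i\in N(z)$ and all $b_i\notin N[z]$. If $\{a_1,\dots,a_r\}$ or $\{b_1,\dots,b_r\}$ is independent, then $r\le k(k+1)$.*

*Proof.* (a) Choose $I'\subseteq I$ minimal with the stated equality. Each vertex of $I'$ has a neighbour in $N(Y)$ that is adjacent to no other vertex of $I'$. This gives a spider with body $Y$ and $|I'|$ legs.

(b) Every independent subset of $B=\{b_1,\dots,b_r\}$ gives a spider with body $\{z\}$, so it has size at most $k$. This settles the case where $B$ is independent. Now suppose that the $a_i$ are independent. For each $i$, the edges $b_ja_j$ with $b_j\in N(b_i)$ are the legs of a spider with body $\{b_i\}$. So $G[B]$ has maximum degree at most $k$, and $B$ is a union of $k+1$ independent sets. ∎

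## 3 The Weighted Variant

**Outline.** In Section 3.1 we divide the optimum into parts and study their structure. In Section 3.2 we compute a list containing all parts when the asteroidal number is at most 3. In Section 3.3 we show how to discard all but polynomially many partial solutions on one side of a suitable cut. Section 3.4 contains the algorithm.

**Remark.** Except in Section 3.2, the lemmas of this section assume only that $\mathrm{sp}(G)\le k$ for some $k\ge 1$. We use them again in Section 4.

### 3.1 The Parts of a Solution

Let $T_F=T\cap F$. We use the following terms.

- A *port* is a vertex of $F\setminus T$ with a neighbour in $T_F$.
- The *skeleton* $\Sigma$ consists of $T_F$ and all ports.
- A *core* is the vertex set of a component of $G[F\setminus\Sigma]$.
- The *parts* of $F$ are the cores and the sets $\{v\}$ with $v\in\Sigma$. They partition $F$.
- A *zone* is the vertex set of a component of $G-(T\cup N[T_F])$.

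The cores are exactly the components of the graphs $G[F\cap Q]$, where $Q$ ranges over the zones.

Fix a zone $Q$. Then $T_F\cap N[Q]=\emptyset$, and every vertex of $F\cap N(Q)$ is a port. Such a port is *live* for $Q$ if it has a neighbour in $F\cap Q$, and *dead* otherwise. Let $L_Q$ be the set of live ports, and let $Q^\circ$ be the set of vertices of $Q$ adjacent to no dead port. Thus $F\cap Q\subseteq Q^\circ$, and every vertex of $F\setminus Q$ with a neighbour in $Q^\circ$ belongs to $L_Q$.

**Lemma 3.** *Every zone $Q$ satisfies $|L_Q|\le 2k^2$. From $G$ and $T$ we can compute, in time $n^{O(k^3)}$, a list of pairs of subsets of $V\setminus T$ that contains $(Q^\circ,L_Q)$ for every zone $Q$.*

*Proof.* As $G[T_F]$ is a forest, $T_F$ is a union of two independent sets. We apply Lemma 2(a) to each of them with $Y=Q$. This gives a set $T_Q\subseteq T_F$ with $|T_Q|\le 2k$ and
$$N(T_Q)\cap N(Q)=N(T_F)\cap N(Q).$$
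Hence $Q$ is a component of $G-(T\cup N[T_Q])$, and every port in $N(Q)$ has a neighbour in $T_Q$.

Let $t\in T_Q$. The ports adjacent to $t$ lie in distinct bubbles of $F$. Each live one has a neighbour in $F\cap Q$, which lies in the same bubble and outside $N[t]$. These edges are the legs of a spider with body $\{t\}$. So $t$ is adjacent to at most $k$ live ports, and $|L_Q|\le 2k^2$.

The dead ports adjacent to $t$ form an independent set. Take a minimal subset of them with the same neighbourhood in $Q$. Each of its vertices has a neighbour in $Q$ adjacent to none of the others, so the subset has size at most $k(k+1)$ by Lemma 2(b). Taking the union over $t\in T_Q$, we get a set $R$ of at most $2k^2(k+1)$ vertices with $Q^\circ=Q\setminus N[R]$.

It now suffices to try all choices of $T_Q$, a component of $G-(T\cup N[T_Q])$, the set $R$ and the set $L_Q$. ∎

The next lemma describes the $T$-cycles that can arise when we change the solution inside one zone.

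**Lemma 4.** *Let $Q$ be a zone and let $C$ be a $T$-cycle of $G[F\cup Q^\circ]$. Then $C$ meets $Q$, and $C-Q$ is a disjoint union of paths whose ends are in $L_Q$. If such a path contains a terminal, then it has at least three vertices and its ends lie in distinct bubbles of $F$. Otherwise it lies in one bubble of $F$.*

*Proof.* As $F$ is a $T$-forest, $C$ meets $Q$. As $Q$ contains no terminal, $C$ is not contained in $Q$. The ends of the paths of $C-Q$ are vertices of $F\setminus Q$ with a neighbour in $Q^\circ$, so they are live ports. In particular, a terminal on such a path is an inner vertex. If the ends of that path were in the same bubble, this terminal would lie on a cycle of $G[F]$. The last statement is immediate. ∎

Let $\Pi$ be the graph whose nodes are the parts of $F$, where two parts are adjacent if $G$ has an edge between them. Put $d=2k^2$.

**Lemma 5.** *The graph $\Pi$ has an orientation of maximum out-degree at most $d$. Every clique contained in $\Sigma$ has at most $k+1$ vertices.*

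*Proof.* Let a port $p$ be adjacent to ports $p_1,\dots,p_r$, and choose a neighbour $t_i\in T_F$ of each $p_i$. All these ports lie in one bubble, so $p_i$ is the only one of them adjacent to $t_i$. The vertices $t_i$ are therefore distinct. They are also pairwise non-adjacent, as an edge $t_it_j$ would close a $T$-cycle. So the edges $p_it_i$ are the legs of a spider with body $\{p\}$, and $r\le k$. A clique of $G[F]$ that contains a terminal has at most two vertices, so the second statement follows.

The edges of $G[F]$ incident with terminals form a forest, which we orient with out-degree at most 1. We orient the edges between ports arbitrarily. Every skeleton vertex now has out-degree at most $k+1\le d$. A core in a zone $Q$ is adjacent in $\Pi$ only to ports of $L_Q$. We orient these edges away from the core and apply Lemma 3. ∎

A *catalogue* is a family $\mathcal C$ of vertex sets that contains every part of $F$, and each of whose members is a singleton or a connected subset of $V\setminus T$. To compute a catalogue, it suffices to compute a list of subsets of $V\setminus T$ that contains $F\cap Q$ for every zone $Q$. We then take the components of all listed sets, together with all singletons.

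### 3.2 A Catalogue for Asteroidal Number at Most 3

Inside a zone, the optimum solves a multiway cut problem on the live ports. We show that if $\mathrm{an}(G)\le 3$, this cut needs only two sides. By Lemma 1, we may use Section 3.1 with $k=3$.

**Lemma 6.** *Let $\mathrm{an}(G)\le 3$ and let $Q$ be a zone. In each component of $G[F]$, at most two bubbles meet $L_Q$.*

*Proof.* Suppose that three bubbles $Y_1,Y_2,Y_3$ of one component meet $L_Q$. Then each $Y_i$ contains a vertex $x_i\in Q$. As $x_i$ has no neighbour in $T_F$, we have $N[x_i]\cap F\subseteq Y_i$. Let $S$ be the smallest subtree of the forest $F^*$ that contains $Y_1,Y_2,Y_3$. Every subtree of $S$ corresponds to a connected subset of $F$.

First suppose that $Y_1,Y_2,Y_3$ are all leaves of $S$. Bubbles are pairwise non-adjacent, so $S$ contains a terminal $t$. The set $\{t,x_1,x_2,x_3\}$ is independent. The zone $Q$ connects $x_1,x_2,x_3$ and avoids $N[t]$. For each $i$, the subtree $S-Y_i$ connects the other three vertices and avoids $N[x_i]$. So we have an asteroidal set of size 4, a contradiction.

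Otherwise we may assume that $S$ is a path from $Y_1$ to $Y_3$ through $Y_2$. Let $t_1$ and $t_3$ be the neighbours of $Y_2$ on $S$ towards $Y_1$ and $Y_3$, respectively. They are terminals, and $\{x_1,t_1,t_3,x_3\}$ is independent. For $i\in\{1,3\}$, the path $S-Y_i$ connects the three vertices other than $x_i$ and avoids $N[x_i]$. As $F^*$ is a forest, the subpath of $S$ from $t_3$ to $Y_3$ avoids $N[t_1]$. Together with $Q$, it connects $t_3,x_3,x_1$ in $G-N[t_1]$. The argument for $G-N[t_3]$ is symmetric. We again have an asteroidal set of size 4. ∎

**Lemma 7.** *If $\mathrm{an}(G)\le 3$, then a catalogue can be computed in polynomial time.*

*Proof.* Fix a zone $Q$. By Lemma 6, we can colour $L_Q$ with two colours so that ports in the same bubble have the same colour, while ports in distinct bubbles of the same component of $G[F]$ have different colours. Call a set $X\subseteq Q^\circ$ *separated* if no component of $G[X]$ is adjacent to live ports of both colours. The set $F\cap Q$ is separated, as each of its components lies in one bubble together with the adjacent ports.

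We claim that $(F\setminus Q)\cup X$ is a $T$-forest for every separated set $X$. Suppose not, and let $C$ be a shortest $T$-cycle in the subgraph induced by this set. A chord would give a shorter $T$-cycle, so $C$ is an induced cycle of $G$.

We follow the colours of the ends of the paths of $C-Q$ around $C$. As $X$ is separated, the colour does not change when $C$ passes through $X$. By Lemma 4, it does not change along a path of $C-Q$ without terminals. It does change along a path with a terminal, since the ends of that path lie in distinct bubbles of one component of $G[F]$.

So the number of paths of $C-Q$ with a terminal is even, and hence at least 2. Each of them has at least three vertices and is followed by a vertex of $X$. Thus $C$ has at least eight vertices. Any four pairwise non-adjacent vertices of an induced cycle form an asteroidal set, so $\mathrm{an}(G)\ge 4$. This contradiction proves the claim.

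By the claim and the optimality of $F$, the set $F\cap Q$ is the unique heaviest separated set. Given $Q^\circ$, $L_Q$ and the colouring, we find it as follows. Add two vertices to $G[Q^\circ]$, one for each colour, and join each to the neighbours of the live ports of that colour. Then delete a minimum-weight subset of $Q^\circ$ that separates the two new vertices. This is a maximum flow computation.

We do this for every pair listed in Lemma 3 and for each of the at most $2^{18}$ colourings. The resulting list contains $F\cap Q$ for every zone $Q$. ∎

### 3.3 Narrow Sets

Put $h=k(k+1)(k+2)$ and $m=(8d+3)h$, so that $m=O(k^5)$. A set $A\subseteq V$ is *narrow* if $r\le h$ for every semi-induced matching $a_1b_1,\dots,a_rb_r$ in which all $a_i$ are in $A$ and the $b_i$ form an independent subset of $V\setminus A$.

A large matching between two cliques may cross the boundary of a narrow set. This is the difference from cuts of bounded mim-width, and it is why we work with parts instead of single vertices.

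**Lemma 8.** *Let $A$ be narrow. There are sets $W$ and $W'$, each a union of at most $m$ parts of $F$, such that the following holds for $O=F\setminus(A\cup W)$.*

*(i) There is no edge between $(F\cap A)\setminus W$ and $O$.*

*(ii) $W'\subseteq O$ and $N(W')\cap A=N(O)\cap A$.*

*Proof.* Call a part *split* if it meets both $A$ and $V\setminus A$. A split part is a core and contains an edge leaving $A$. There are no edges between distinct cores, so at most $h$ parts are split.

Take a maximal matching $M$ of $\Pi$ between the parts contained in $A$ and the parts disjoint from $A$. Say that two edges of $M$ *conflict* if an edge of $\Pi$ joins them. By Lemma 5, the conflict graph has an orientation of out-degree at most $2d$. So $M$ is a union of $4d+1$ conflict-free sets. Choosing one edge of $G$ for each member of such a set gives an induced matching of $G$ between $A$ and $V\setminus A$. Hence $|M|\le(4d+1)h$.

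Let $W$ be the union of the split parts and the parts covered by $M$. It consists of at most $h+2(4d+1)h=m$ parts, and (i) follows from the maximality of $M$.

The set $O$ is a union of parts. By Lemma 5, these parts can be divided into $2d+1$ independent sets of $\Pi$. From each of them choose a minimal subfamily whose union has the same neighbourhood in $A$. Every part of the subfamily has a neighbour in $A$ that is adjacent to no other part of the subfamily. As $A$ is narrow, the subfamily has at most $h$ members. The union $W'$ of all chosen parts satisfies (ii). ∎

**Lemma 9.** *Given a catalogue $\mathcal C$, a narrow set $A$ and a family $\mathcal X$ of subsets of $A$, we can compute a subfamily of size $(n|\mathcal C|)^{O(m)}$ that contains $F\cap A$ if $\mathcal X$ does. This takes time $|\mathcal X|\cdot(n|\mathcal C|)^{O(m)}$, counting arithmetic operations on weights as single steps.*

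*Proof.* Consider every pair $(W,W')$ of sets that are each a union of at most $m$ members of $\mathcal C$. Call $X\in\mathcal X$ *admissible* for this pair if

- $X\cap W=A\cap W$,
- no vertex of $X\setminus W$ has a neighbour in $W'$, and
- $X\cup W$ is a $T$-forest.

The *type* of $X$ consists of the partition of $W$ given by the components of $G[X\cup W]$ and the partition of $W\setminus T$ given by the bubbles of $X\cup W$. Neither partition divides any of the catalogue members that make up $W$, so there are at most $m^{2m}$ types. For each pair and each type we keep the heaviest admissible set. As we may assume $k\le n$, the bounds on size and time follow.

Suppose that $X_0=F\cap A$ belongs to $\mathcal X$, and take $W,W',O$ from Lemma 8. Then $X_0$ is admissible for $(W,W')$. Let $X$ be the set kept for this pair and the type of $X_0$. By Lemma 8(ii), there is no edge between $X\setminus W$ and $O$.

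We compare the effect of adding $O$ to $X\cup W$ with the effect of adding $O$ to $X_0\cup W$. In both cases the new vertices are those of $O$, and the new edges are those inside $O$ and those between $O$ and $W$. So the first two terms of (1) change by the same amount. The change in the number of components depends only on $G[O\cup W]$ and the first partition of the type. The change in the number of bubbles depends only on $G[(O\cup W)\setminus T]$ and the second partition. Therefore
$$\nu(X\cup W\cup O)-\nu(X\cup W)=\nu(F)-\nu(X_0\cup W)=0 .$$
As $\nu(X\cup W)=0$, the set $X\cup W\cup O=X\cup(F\setminus A)$ is a $T$-forest. Its weight is at least that of $F$, since $w(X)\ge w(X_0)$. The optimum is unique, so $X=X_0$. ∎

We refer to an application of Lemma 9 as *pruning*.

### 3.4 The Algorithm

For a clique $K$ and an independent set $Z$, both possibly empty, let $V(K,Z)$ be the set of vertices outside $N[Z]$ that are adjacent to every vertex of $K$. A *$K$-piece* is the vertex set of a component of $G[V(K,Z)]$, for some independent set $Z$.

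**Lemma 10.** *(a) Every $K$-piece is a component of $G[V(K,Z)]$ for some independent set $Z$ with $|Z|\le k$.*

*(b) If $|K|\le k+1$ and $|Z|\le k+1$, then every union of components of $G[V(K,Z)]$ is narrow.*

*Proof.* (a) Let $P$ be a component of $G[V(K,Z_0)]$. Then $Z_0\cap N[P]=\emptyset$. By Lemma 2(a), some $Z\subseteq Z_0$ with $|Z|\le k$ has the same neighbours in $N(P)$ as $Z_0$. We have $P\subseteq V(K,Z)$. Every vertex of $N(P)$ either fails to be adjacent to all of $K$, or lies in $N(Z_0)$ and hence in $N(Z)$. So $P$ is a component of $G[V(K,Z)]$.

(b) Let $A$ be such a union. Let $a_1b_1,\dots,a_rb_r$ be as in the definition of a narrow set, with $r\ge2$. Since $b_i$ is in $N(A)$, it is not in $V(K,Z)$. It is not in $Z$, as it has a neighbour in $A$. It is not in $K$, as it has a non-neighbour in $A$. So one of the following holds:

- there is a vertex $z\in K$ with $a_i\in N(z)$ and $b_i\notin N[z]$;
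- there is a vertex $z\in Z$ with $b_i\in N(z)$ and $a_i\notin N[z]$.

A vertex of $K$ serves at most $k$ indices, since it is the body of a spider with these legs. A vertex of $Z$ serves at most $k(k+1)$ indices by Lemma 2(b). Hence $r\le (k+1)(k+k(k+1))=h$. ∎

**Lemma 11.** *Given a catalogue $\mathcal C$, the optimum can be computed in $(n|\mathcal C|)^{O(k^5)}$ steps.*

*Proof.* For each clique $K$ with $|K|\le k+1$ and each $K$-piece $A$, we compute a pruned family $\mathcal R(K,A)$ of subsets of $A$ with the following property:

$$\text{if } K\subseteq\Sigma, \text{ then } F\cap A\in\mathcal R(K,A). \tag{2}$$

By Lemma 10(a), we can list these pairs $(K,A)$ in time $n^{O(k)}$. We process them in order of increasing $|A|$.

*Unions of pieces.* Suppose that $A$ is a union of components $P_1,\dots,P_\ell$ of $G[V(K,Z)]$, where $|Z|\le k+1$, and that the families $\mathcal R(K,P_i)$ are known. We start with the family $\{\emptyset\}$. For $i=1,\dots,\ell$, we form all unions of a member of the current family with a member of $\mathcal R(K,P_i)$, and we prune with respect to $P_1\cup\dots\cup P_i$. This set is narrow by Lemma 10(b). The final family satisfies (2), and we denote it by $\mathcal R(K,A)$.

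*A single piece.* Let $P$ be a component of $G[V(K,Z)]$ with $|Z|\le k$, and let $z\in P$. Then $Z\cup\{z\}$ is independent and $K\cup\{z\}$ is a clique. The set $P\setminus N[z]$ is a union of components of $G[V(K,Z\cup\{z\})]$, and $P\cap N(z)$ is a union of components of $G[V(K\cup\{z\},Z)]$. All these components are smaller than $P$. So we can compute $\mathcal R(K,P\setminus N[z])$ and, if $|K|\le k$, also $\mathcal R(K\cup\{z\},P\cap N(z))$.

As candidates we take the empty set and, for all $z\in P$ and $X\in\mathcal R(K,P\setminus N[z])$, the following sets:

1. $X\cup\{z\}\cup X'$ for each $X'\in\mathcal R(K\cup\{z\},P\cap N(z))$, provided that $|K|\le k$;
2. $X\cup(C\cap P\cap N[z])$ for each $C\in\mathcal C$.

We obtain $\mathcal R(K,P)$ by pruning the candidates with respect to $P$.

To prove (2), assume that $K\subseteq\Sigma$. By Lemma 9, it suffices to show that $F\cap P$ is a candidate. This is clear if $F\cap P$ is empty.

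Suppose that $P$ contains a vertex $z\in\Sigma$. Then $K\cup\{z\}$ is a clique in $\Sigma$, so $|K|\le k$ by Lemma 5. By (2) for the two smaller sets, $F\cap P$ is a candidate of the first kind.

In the remaining case, all vertices of $F\cap P$ lie in cores. Choose $z\in F\cap P$ and let $C$ be its core. There are no edges between distinct cores, so $F\cap P\cap N[z]=C\cap P\cap N[z]$. Hence $F\cap P$ is a candidate of the second kind.

Finally, $V$ is the union of the components of $G[V(\emptyset,\emptyset)]$. By (2), the family $\mathcal R(\emptyset,V)$ contains $F$, and we return the heaviest $T$-forest in it. We prune $n^{O(k)}$ times, each time a family of size $(n|\mathcal C|)^{O(m)}$, which gives the stated bound. ∎

*Proof of Theorem 3.* For $k\le 3$, combine Lemmas 1, 7 and 11. For $k\ge4$, the problem is NP-complete by Theorem 2, as the asteroidal number is at most the independence number. ∎

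## 4 The Unweighted Variant

By Lemma 11, it remains to compute a catalogue for unit weights and spider number at most $k$. The cut inside a zone may now have many sides. However, a large cut can always be replaced by a few terminals.

**Lemma 12.** *Let $\mathrm{sp}(G)\le k$ and suppose that the original weights are all 1. Then $|Q^\circ\setminus F|\le 2k^2$ for every zone $Q$.*

*Proof.* Mark the bubbles of $F$ that meet $L_Q$. By Lemma 3, there are at most $2k^2$ of them. As long as two marked bubbles are joined by a path in the forest $F^*$, delete a terminal from this path. Such a terminal exists because bubbles are pairwise non-adjacent. Each step increases the number of components that contain a marked bubble. So the set $T'$ of deleted terminals has size at most $2k^2$.

The set $F'=(F\setminus T')\cup Q^\circ$ is a $T$-forest. Indeed, by Lemma 4, a $T$-cycle of $G[F']$ would contain a path in $G[F\setminus T']$ between two distinct marked bubbles. As $F$ is a largest $T$-forest, $|F'|\le|F|$, and so $|Q^\circ\setminus F|\le |T'|$. ∎

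*Proof of Theorem 4.* For each pair listed in Lemma 3, delete at most $2k^2$ vertices from its first set in all possible ways. By Lemma 12, the resulting list contains $F\cap Q$ for every zone $Q$. This gives a catalogue of size $n^{O(k^3)}$. By Lemma 11, we find the optimum in time $n^{O(k^8)}$. ∎

The same proof works for weighted instances in which each terminal weighs at most $\gamma$ times as much as each non-terminal, for a fixed $\gamma$. Comparing the weights of $F'$ and $F$ then gives $|Q^\circ\setminus F|\le 2\gamma k^2$. So for bounded spider number, hardness can only come from terminals that are much heavier than other vertices.

## 5 Sim-Width

For $A\subseteq V$, let $\mathrm{sim}(A)$ be the largest size of an induced matching of $G$ in which every edge joins $A$ to $V\setminus A$. A *branch decomposition* of $G$ is a subcubic tree whose leaves are the vertices of $G$. Each edge of the tree divides $V$ into two sets $A$ and $V\setminus A$, and the *width* of the decomposition is the largest value $\mathrm{sim}(A)$ that arises. The *sim-width* of $G$ is the smallest width of a branch decomposition [9].

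We show that for bounded asteroidal number, the recursion of Section 3.4 gives a decomposition of small width however the vertices $z$ are chosen.

*Proof of Theorem 5.* Starting from $V$, we divide each set $P$ with at least two vertices as follows. If $G[P]$ is disconnected, we separate one component from the rest. Otherwise we choose any *pivot* $z\in P$ and divide $P$ into the non-empty sets among $\{z\}$, $P\cap N(z)$ and $P\setminus N[z]$. We claim that $\mathrm{sim}(A)\le 4k^2-1$ for every set $A$ obtained in this way.

Let $a_1b_1,\dots,a_rb_r$ be an induced matching with all $a_i\in A$ and all $b_i\notin A$, where $r\ge 2$. The divided sets that properly contain $A$ form a chain. Each pivot on this chain is adjacent to all of $A$ or to none of $A$, so no $b_i$ is such a pivot. As $b_i$ has a neighbour in $A$, it was not separated from $A$ by a division into components. So it was separated from $A$ by a pivot $z_i$, in one of two ways:

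1. $A\subseteq N(z_i)$ and $b_i\notin N[z_i]$;
2. $A\cap N[z_i]=\emptyset$ and $b_i\in N(z_i)$.

Say that $i$ *sees* $j$ if $z_i$ is adjacent to exactly one of $a_j$ and $b_j$. The edges with indices seen by $i$, suitably oriented, are the legs of a spider with body $\{z_i\}$. As $i$ sees itself and $\mathrm{sp}(G)\le k$, it sees at most $k-1$ other indices. Hence the indices can be divided into $2k-1$ classes, in each of which no index sees another. Fix one class.

For indices $i\neq j$ of the first kind in this class, $z_i$ is adjacent to $b_j$ but not to $b_i$. So the corresponding vertices $b_i$ form an asteroidal set, and there are at most $k$ such indices.

For indices $i\ne j$ of the second kind, $z_i$ is adjacent to $b_i$ but not to $b_j$. In particular, these pivots are distinct. After such a pivot $z_i$ is chosen, all later sets of the chain avoid $N[z_i]$, so these pivots are pairwise non-adjacent. Let $z_\ell$ be the last of them, and let $P$ be the connected set in which it was chosen. For every other index $i$ of this kind, $z_i\notin N[P]$ and $b_i\in N(P)$. So the edges $b_iz_i$ with $i\neq\ell$ are the legs of a spider with body $P$, and there are at most $k+1$ indices of the second kind.

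It follows that $r\le(2k-1)(2k+1)=4k^2-1$, as claimed.

To make all divisions binary, we insert the set $P\setminus\{z\}$ where needed. Since $\mathrm{sim}(P\setminus\{z\})\le \mathrm{sim}(P)+1$, the resulting branch decomposition has width at most $4k^2$. The construction takes polynomial time. ∎

## 6 Conclusions

We determined the complexity of Subset Feedback Vertex Set and of its weighted version for every bound on the asteroidal number. The two problems first differ at asteroidal number 4. For the unweighted problem, bounded spider number is a common reason for tractability on AT-free graphs, graphs of bounded independence number and $(sP_1+P_4)$-free graphs. By Theorem 1 and Lemma 1, it is also the exact boundary of tractability for $H$-free graphs, unless $\mathsf{P}=\mathsf{NP}$.

We do not have a comparable common explanation for the weighted problem. By Lemma 11, it would suffice to know when the multiway cut problem inside a zone can be solved efficiently. Is there a natural condition for this that holds both for graphs of asteroidal number at most 3 and for $(2P_1+P_4)$-free graphs?

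We made no attempt to optimize the exponents, and a practical algorithm for cocomparability graphs would be of interest. Finally, one may ask whether Theorem 4 holds for Subset Odd Cycle Transversal, where only the odd $T$-cycles must be destroyed. The terminals of a solution may then induce a large complete bipartite graph, so Lemma 5 fails and Lemma 8 would need a replacement.
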